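\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Sound propagation in imperfectly nested density wave conductors\\
and a sum rule for the electromechanical effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We calculate the elastic moduli of a pinned and of a depinned density wave
in the hydrodynamic regime, for any direction and polarization of the sound,
any deformation potential and any deviation from perfect nesting. Impurity
scattering, amplitude relaxation and Coulomb screening are included. The
result gives a necessary and sufficient condition for an electromechanical
effect, and it revises two conclusions of Virosztek and Maki. First,
screening does not decouple longitudinal sound along the chains from the
phason. The coupling survives when the nesting mismatch is skewed, as it is
in the three dimensional tight-binding band. Second, for perfect nesting the
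softening on depinning cannot exceed the hardening on cooling. For shear we
derive a sum rule that fixes the relaxed modulus without the mean field
approximation, at any strength of interaction and disorder.
\end{abstract}
\maketitle

\section{Introduction}

The elastic moduli of a charge- or spin-density wave (CDW or SDW) conductor
depend on whether the condensate can move. Cooling into the pinned state
usually stiffens the crystal, often after a dip at the transition
temperature $T_c$ \cite{Brown}. An electric field above threshold softens it
again \cite{Brill}. This electromechanical effect is seen both in the shear
modulus and in Young's modulus, the former change being about ten times
larger \cite{Xi1}. It weakens with increasing frequency \cite{Xi2}, and in
TaS$_3$ it has the character of a relaxation \cite{Brill2}.

Mozurkewich \cite{Moz} described the effect phenomenologically: if the
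optimal wave vector depends on strain, a mobile phase can relieve part of
the stress. The microscopic theory is due to Maki and Virosztek. With the
sound coupled to the density, they found that the mean field sound velocity
is unaffected by the transition unless the phase is pinned \cite{MV}. In
Ref.~\cite{VM}, cited below as VM, they added an anisotropic stress tensor
and the long-range Coulomb interaction, and examined four waves along the
crystal axes for perfect nesting. Only the shear wave polarized along the
chains was found to couple to the phason, and at low temperature its
softening exceeded its hardening. Later work has treated the screened phase
stiffness \cite{Braz}, the hydrodynamics of the ordered state \cite{BG},
phonon scattering by precursor fluctuations \cite{Huang} and the deformation
of commensurate states \cite{Nak}. We know of no calculation of the
strain-phason coupling that includes imperfect nesting together with
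scattering and screening.

This paper has two aims. The first is to supply that calculation for an
arbitrary sound wave. The second is to determine the relaxed shear modulus
without mean field theory. Section II defines the model, and Section III
gives the free energy and the pinned moduli. Section IV contains the general
result, Eq.~(\ref{main}), and its form for perfect nesting. Longitudinal
sound is treated in Section V and the sum rule in Section VI. We conclude in
Section VII. The impurity vertex equations are solved in the Appendix.

\section{Coupling to strain}

Consider a plane wave of wave vector ${\bf q}=q\hat{\bf q}$, frequency
$\omega$ and displacement $u\,{\bf e}$, with ${\bf e}$ a unit vector. Its
strain is $s=\hat{\bf q}\cdot\nabla u$. The chains run along $x$. We measure
momenta on the two Fermi sheets from $\pm{\bf Q}/2$, where ${\bf Q}$ is the
equilibrium wave vector of the incommensurate density wave. With $k$ the
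momentum along the chains and ${\bf p}$ the transverse momentum, the
energies are ($\hbar=k_B=1$)
\begin{equation}
\varepsilon_\pm=\pm[v_Fk+w({\bf p})+s\nu({\bf p})]
+\eta({\bf p})+s\lambda({\bf p})+\Phi .
\label{band}
\end{equation}
Here $w$ is the part of the warping that nests, $\eta$ is the mismatch, and
$\Phi$ is the self-consistent potential measured from the chemical
potential. The deformation potentials $\lambda$ and $\nu$ are linear in
${\bf e}$ and in $\hat{\bf q}$. Time reversal makes $w,\nu$ odd and
$\eta,\lambda$ even in ${\bf p}$. Otherwise they are arbitrary periodic
functions, so triclinic crystals are included. We write $\langle h\rangle$
for the average of a function over ${\bf p}$, and
$\delta h=h-\langle h\rangle$. A prime on $w$, $\eta$ or $\nu$ means
$\hat{\bf q}_\perp\cdot\partial/\partial{\bf p}$. The density of states of
both sheets and spins is $N_F$.

Our example will be the orthorhombic tight-binding band with hoppings
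$t_a\gg t_b,t_c$ and lattice constants $a,b,c$. To second order in the
transverse hoppings it is represented by \cite{Yam}
\begin{equation}
w=2t_b\sin bp_y+2t_c\sin cp_z,\qquad
\delta\eta=\frac{\delta(w^2)}{2m_xv_F^2},
\label{tb}
\end{equation}
where $1/m_x=2t_aa^2\cos ap_F$ is the band curvature at the Fermi momentum.
In the example we use the stress tensor $\tau_{ij}=mv_iv_j$ of VM, with $m$
the bare mass. Up to an immaterial common sign it gives
$\lambda=\sum_{ij}e_i\hat q_j\lambda_{ij}$, with
\begin{equation}
\delta\lambda_{xx}=-ma^2\delta(w^2),\qquad
\lambda_{xy}=mv_F\frac{\partial w}{\partial p_y},\qquad
\lambda_{yy}=m\left(\frac{\partial w}{\partial p_y}\right)^2 .
\label{tau}
\end{equation}
As in VM, $v_y^2=\langle(\partial w/\partial p_y)^2\rangle=2b^2t_b^2$.

The order parameter is $\Delta e^{2i\chi}$. We treat it in mean field theory
with a momentum independent coupling constant $g$. Impurities are treated in
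the self-consistent Born approximation, with forward and backward rates
$\Gamma_F$ and $\Gamma_B$. A phase gradient $\nabla\chi=\kappa\hat{\bf q}$
shifts the arguments of $\varepsilon_\pm$ by $\pm\kappa\hat{\bf q}$. To
second order the mismatch $Z=(\varepsilon_++\varepsilon_-)/2$ then becomes
\begin{equation}
Z=\eta+\Phi+s\lambda+\kappa\zeta+s\kappa\nu'+\tfrac12\kappa^2\eta'',
\qquad \zeta=v_F\hat q_x+w' .
\label{Z}
\end{equation}

We work to leading order in $\omega\tau_0$ and $q\ell$. Here $\tau_0$ is the
longest of the momentum, energy and amplitude relaxation times, and $\ell$
is the corresponding length. The lattice acts as a heat bath. We also take
$\omega$ below the dielectric relaxation rate and $q$ below the inverse
screening length, so that the Coulomb interaction enforces local neutrality
\cite{KF}. Transverse electromagnetic fields and the inertia of the phason
are neglected. Following VM, we call the density wave pinned when $\chi$ is
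held fixed and depinned when it is free. This convention will not be needed
in Section VI.

\section{Pinned density waves}

The Appendix shows that the grand potentials of the ordered and normal
states differ by an amount $N_FW[Z]$ that depends on the band only through
$Z$. With $\Delta$ self-consistent, its expansion is
\begin{equation}
W[\eta+h]-W[\eta]=L(h)+\tfrac12B(h,h),
\label{W}
\end{equation}
\begin{equation}
B(h_1,h_2)=B_0(h_1,h_2)-\frac{D(h_1)D(h_2)}{M}.
\label{B}
\end{equation}
The last term comes from the relaxation of the amplitude. The linear forms
$L,D$, the symmetric bilinear form $B_0$ and the number $M$ are given for
arbitrary $\eta$, $T$, $\Gamma_F$ and $\Gamma_B$ by the Matsubara sums
(\ref{L}) and (\ref{BDM}). Since ${\bf Q}$ is the equilibrium wave vector,
$L(1)=L(w')=0$.

To impose neutrality, put $\psi=\Phi+s\langle\lambda\rangle$. The normal
state contributes $C_ns^2/2-N_F\psi^2/2$ to the quadratic part of the
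potential, where $C_n$ is the screened normal state modulus. A term linear
in $s$ only shifts the equilibrium strain. With
$h=s\,\delta\lambda+\kappa\zeta$, Eqs.~(\ref{Z}) and (\ref{W}) give
\begin{equation}
{\cal E}=\tfrac12C_ns^2+\frac{N_F}{2}\left[-\psi^2+B(\psi+h,\psi+h)
+2s\kappa L(\nu')+\kappa^2L(\eta'')\right].
\end{equation}
The excess density is $\partial{\cal E}/\partial\psi$, and it vanishes for
$\psi=B(1,h)/[1-B(1,1)]$. Screening therefore replaces $B$ by
\begin{equation}
\tilde B(h_1,h_2)=B(h_1,h_2)+\frac{B(h_1,1)B(1,h_2)}{1-B(1,1)} ,
\label{Bt}
\end{equation}
and the free energy density of the neutral crystal is
\begin{equation}
{\cal E}=\tfrac12C_ns^2+\frac{N_F}{2}(Hs^2+2As\kappa+K\kappa^2),
\label{E}
\end{equation}
where
\begin{equation}
H=\tilde B(\delta\lambda,\delta\lambda),\qquad
A=\tilde B(\delta\lambda,\zeta)+L(\nu'),\qquad
K=\tilde B(\zeta,\zeta)+L(\eta'').
\label{HAK}
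\end{equation}
We assume a stable state, so that $M$, $1-B(1,1)$ and $K$ are positive. In
the pinned state $\kappa=0$, and the modulus is
\begin{equation}
C_{\rm pin}=C_n+N_FH .
\label{pin}
\end{equation}
If $g$ depends on strain, $\Delta\,\partial g^{-1}/\partial s$ must be added
to $D(\delta\lambda)$. Terms of order $s^2$ in Eq.~(\ref{band}) would change
only $H$, and drop out of the electromechanical effect.

Two limits will be needed. For perfect nesting ($\eta=0$) we have $L=D=0$
and
\begin{equation}
B(h_1,h_2)=f_s\langle h_1\rangle\langle h_2\rangle
+f_t\langle\delta h_1\delta h_2\rangle .
\label{perf}
\end{equation}
The two condensate densities are
\begin{equation}
f_s=\frac{2\pi T}{\Delta}\sum_{n\ge0}\frac{1}{(1+u_n^2)^{3/2}-\alpha},\qquad
f_t=\frac{2\pi T}{\Delta}\sum_{n\ge0}
\frac{(1+u_n^2)^{-1}}{(1+u_n^2)^{1/2}-\Gamma_F/2\Delta}.
\label{fsft}
\end{equation}
Here $\alpha=(\Gamma_F+\Gamma_B/2)/\Delta$ and
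$\omega_n/\Delta=u_n[1-\alpha(1+u_n^2)^{-1/2}]$. Thus
$H=f_t\langle\delta\lambda^2\rangle$. This is the hardening found by VM,
whose $\tilde f$ equals $f_t$ when $\Gamma_F=0$.

In the clean limit, with arbitrary $\eta$,
\begin{equation}
B_0(h_1,h_2)=\langle h_1h_2f(\eta)\rangle,\qquad
L(h)=\Big\langle h\int_0^\eta f(Z)\,dZ\Big\rangle,\qquad
D(h)=\frac{\partial L(h)}{\partial\Delta},
\label{clean}
\end{equation}
\begin{equation}
f(Z)=2\pi T\sum_{n\ge0}{\rm Re}\,
\frac{\Delta^2}{[(\omega_n+iZ)^2+\Delta^2]^{3/2}} .
\label{f}
\end{equation}
We abbreviate $f(0)$ by $f_0$. For $|\eta|\ll T$ one has $M\simeq f_0$.
Near $T_c$, where $f_0=7\zeta(3)\Delta^2/4\pi^2T^2$, the amplitude term in
Eq.~(\ref{B}) remains finite:
\begin{equation}
H(T\to T_c^-)=-\frac{7\zeta(3)}{\pi^2T_c^2}
\langle\delta\lambda\,\delta\eta\rangle^2 .
\end{equation}
This is the Ehrenfest step associated with the strain dependence of $T_c$.
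For Eqs.~(\ref{tb}) and (\ref{tau}) it produces a dip in the longitudinal
moduli and none in the shear modulus.

\section{Electromechanical effect}

When the phase is free, the slow variables are $\chi$ and the charge. Let
$X=-\delta\int{\cal E}/\delta\chi$ be the force on the phase at fixed
density, ${\bf E}$ the electrochemical field, and ${\bf j}$ the current
relative to the lattice. The dissipation is
${\bf j}\cdot{\bf E}+X\dot\chi$. The linear relations allowed by Onsager
symmetry are therefore
\begin{equation}
{\bf j}=\sigma{\bf E}+\boldsymbol{\rho}\,\dot\chi,\qquad
X=\gamma\dot\chi-\boldsymbol{\rho}\cdot{\bf E}.
\end{equation}
The conductivity tensor $\sigma$ of the pinned state, the transported charge
$\boldsymbol{\rho}$ and the friction $\gamma$ are dc transport coefficients.
For example, the freely sliding state has conductivity
$\sigma+\boldsymbol{\rho}\boldsymbol{\rho}/\gamma$. Neutrality requires
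${\bf q}\cdot{\bf j}=0$, while ${\bf E}\parallel{\bf q}$. Eliminating
${\bf E}$ gives
\begin{equation}
X=\gamma_{\hat q}\dot\chi,\qquad
\gamma_{\hat q}=\gamma+
\frac{(\hat{\bf q}\cdot\boldsymbol{\rho})^2}
{\hat{\bf q}\cdot\sigma\hat{\bf q}} .
\end{equation}
From Eq.~(\ref{E}) we have $X=iqN_F(As+K\kappa)$, with $\kappa=iq\chi$.
Hence $\kappa=-(A/K)s/(1-i\omega\tau_q)$, where
$\tau_q=\gamma_{\hat q}/N_FKq^2$. Inserting this in the stress
$\partial{\cal E}/\partial s$, we obtain our main result:
\begin{equation}
C_{\rm dep}({\bf q},\omega)=C_n+N_F\left[H-\frac{A^2/K}{1-i\omega\tau_q}
\right].
\label{main}
\end{equation}
The relaxational form is the one anticipated in Ref.~\cite{Moz}. Its
coefficients are now fixed by Eq.~(\ref{HAK}), and the transport
coefficients enter only through $\tau_q$. For weak coupling the relative
change of the sound velocity is ${\rm Re}\,(C-C_n)/2C_n$, with ${\bf e}$ a
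normal state polarization.

A wave shows an electromechanical effect if and only if $A\ne0$. Since $A$
is linear in ${\bf e}$, depinning changes the acoustic tensor for each
$\hat{\bf q}$ by a matrix of rank at most one.

For perfect nesting, Eqs.~(\ref{Bt}) and (\ref{perf}) give the relaxation
strength
\begin{equation}
\frac{A^2}{K}=\frac{f_t^2\langle\delta\lambda\,w'\rangle^2}
{f_t\langle w'^2\rangle+v_F^2\hat q_x^2f_s/(1-f_s)}
\le f_t\langle\delta\lambda^2\rangle=H .
\label{bound}
\end{equation}
The factor $f_s/(1-f_s)$ is the known screened longitudinal stiffness
\cite{Braz}. The bound follows from the Schwarz inequality. For
$\delta\lambda\ne0$ it is attained exactly when $\hat q_x=0$ and
$\delta\lambda\propto w'$. Thus depinning can at most undo the hardening, at
every temperature and impurity concentration.

With the stress tensor (\ref{tau}) and a wave in the $x$-$y$ plane,
\begin{equation}
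A=f_t\,mv_Fv_y^2\,\hat q_y(e_x\hat q_y+e_y\hat q_x).
\end{equation}
On the axes this reproduces the selection rule of VM. Off the axes even a
wave polarized perpendicular to the chains couples to the phason. If the
shear wave ${\bf e}\parallel x$, ${\bf q}\parallel y$ is tilted towards the
chains by a small angle $\theta$, its relaxation strength is multiplied by
\begin{equation}
\frac{1}{1+\theta^2/\theta_0^2},\qquad
\theta_0=\frac{v_y}{v_F}\sqrt{\frac{f_t(1-f_s)}{f_s}} .
\label{angle}
\end{equation}
The window closes exponentially on cooling. In a clean sample with
$v_y/v_F=0.1$ and $T=\Delta/5$, $\theta_0$ is about one degree.

At $\theta=0$ the shear wave excites neither charge, energy nor amplitude,
so a direct comparison with VM is possible. Their Eq.~(25) at $q=0$ gives
the friction $\gamma=N_Ff_d\Gamma_{ph}$, where $f_d$ is the dynamic
condensate density and $\Gamma_{ph}$ the phason damping. Then
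\begin{equation}
C_{\rm pin}-C_{\rm dep}=N_F(mv_Fv_y)^2\,
\frac{f_t^2(v_yq)^2}{f_t(v_yq)^2-i\omega f_d\Gamma_{ph}} .
\label{shear}
\end{equation}
The collective term in Eq.~(27) of VM is this expression with $f_t$ replaced
by $f_d$. The difference arises in their Eqs.~(23) and (25), where the
vertex corrected density $f_d$ multiplies the transverse velocity. That
velocity has zero average, so its impurity ladder vanishes and the correct
coefficient is $f_t$. The replacement is responsible for the excess
softening that they find at $T=0$. It also matters near $T_c$, where
$f_t/f_d=7\zeta(3)\Gamma_B/\pi^3T_c$ for weak scattering. For
$\omega\gg(v_yq)^2/\Gamma_{ph}$, Eq.~(\ref{shear}) is smaller than their
result by $(f_t/f_d)^2$, which is about $10^{-3}$ when $\Gamma_B=T_c/10$.

\section{Longitudinal sound}

For propagation along the chains $\zeta=v_F$ and $\nu'=\eta''=0$. Equations
(\ref{Bt}) and (\ref{HAK}) then reduce to
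\begin{equation}
\frac{A^2}{K}=\frac{B(\delta\lambda,1)^2}{B(1,1)[1-B(1,1)]} .
\label{long}
\end{equation}
Screening has removed $\langle\lambda\rangle$, but $B(\delta\lambda,1)$ need
not vanish. The modulation $\delta\lambda$ can upset the balance between
electrons and holes, and this balance controls the longitudinal wave number
of the condensate \cite{APZ}.

In the band (\ref{tb}) the longitudinal vertex is
$\delta\lambda=\beta\,\delta\eta$, with $\beta=-2mm_xa^2v_F^2$. Take first
$t_c=0$, so that both functions are proportional to $\cos2bp_y$ and the
symmetric state has $\langle\eta\rangle=0$. By the Appendix, $B$ is
unchanged under $\eta\to-\eta$. The shift $bp_y\to bp_y+\pi/2$ reverses both
$\eta$ and $\delta\lambda$. Together these give
$B(\delta\lambda,1)=-B(\delta\lambda,1)=0$. The rule of VM thus survives
imperfect nesting and impurities in this two dimensional band, but it does
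so because of an additional symmetry.

That symmetry is lost for $t_c\ne0$. In the clean limit with
$|\delta\eta|\ll T$ we expand $f(Z)=f_0+f_2Z^2/2+\dots$, where
\begin{equation}
f_2=6\pi T\sum_{n\ge0}
\frac{\Delta^2(\Delta^2-4\omega_n^2)}{(\omega_n^2+\Delta^2)^{7/2}} .
\end{equation}
The condition $L(1)=0$ gives
$\langle\eta\rangle=-f_2\langle\delta\eta^3\rangle/6f_0$. By
Eq.~(\ref{clean}), $D(1)$ is then of third order in $\delta\eta$ and
$D(\delta\eta)$ of second order, so the amplitude term in
$B(\delta\eta,1)$ is of fifth order. What remains at third order is
$B(\delta\eta,1)=f_2\langle\delta\eta^3\rangle/2$, and therefore
\begin{equation}
\frac{A^2}{K}\simeq
\frac{\beta^2f_2^2\langle\delta\eta^3\rangle^2}{4f_0(1-f_0)} .
\label{skew}
\end{equation}
The effect is governed by the skewness of the mismatch. To evaluate it,
write
\[
\delta(w^2)=-2t_b^2\cos2bp_y-2t_c^2\cos2cp_z+8t_bt_c\sin bp_y\sin cp_z .
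\]
In the cube, only the product of the first two terms with the square of the
third survives averaging. We find
\begin{equation}
\langle\delta\eta^2\rangle=
\frac{t_b^4+t_c^4+8t_b^2t_c^2}{2(m_xv_F^2)^2},\qquad
\langle\delta\eta^3\rangle=
\frac{6t_b^2t_c^2(t_b^2+t_c^2)}{(m_xv_F^2)^3}.
\label{mom}
\end{equation}
Near $T_c$, $f_2/f_0=-93\zeta(5)/7\zeta(3)\pi^2T_c^2\ne0$. Hence
longitudinal sound along the chains does couple to the phason when
$t_bt_c\ne0$, in spite of perfect screening. By continuity the same holds
for weak impurity scattering.

The softening (\ref{skew}) is proportional to $t_c^4$ for $t_c\ll t_b$, and
is then negligible. For $t_b=t_c$ and $T$ near $T_c$, its ratio to the
hardening term $\beta^2f_0\langle\delta\eta^2\rangle$ is
$0.39\,\langle\delta\eta^2\rangle^2/T_c^4$. This ratio contains no further
power of $t_b/t_a$ once the mismatch is measured in units of $T_c$.

At low temperature no expansion in $\eta$ is needed. For
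$T\ll\Delta-\max|\eta|$, Eq.~(\ref{f}) becomes $f(Z)=1-Y\cosh(Z/T)$, with
$Y=(2\pi\Delta/T)^{1/2}e^{-\Delta/T}$. Both $\langle\eta\rangle$ and $D$ are
of first order in $Y$, so the amplitude term is of second order. For any
deformation potential Eq.~(\ref{long}) then gives
\begin{equation}
\frac{A^2}{K}\simeq Y\,
\frac{\langle\delta\lambda\cosh(\delta\eta/T)\rangle^2}
{\langle\cosh(\delta\eta/T)\rangle}.
\end{equation}
The longitudinal relaxation strength therefore vanishes at $T_c$ and again
at $T=0$. The strength for shear saturates on cooling.

\section{Sum rule for shear}

The saturation of the bound (\ref{bound}) by the shear wave reflects an
exact symmetry. The argument below combines the gauge argument for the
stiffness of a superconductor \cite{SWZ} with the statistical tilt symmetry
of pinned elastic media \cite{Tilt}.

Label the $x$-$z$ planes by $l$. Let $\psi_{lr}$ be the electron fields in
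plane $l$ on the sheet $r=\pm$, and $N_{lr}$ the particle numbers. Give each
plane a static displacement $u_l$ along $x$, and take
\begin{equation}
{\cal H}={\cal H}_0+\sum_l\int(V_l\psi^\dagger_{l+}\psi_{l-}+{\rm h.c.})
+\sum_{l,l',r}e^{irp_0(u_l-u_{l'})}
\int\psi^\dagger_{lr}t^{\,r}_{l-l'}\psi_{l'r},
\label{Ham}
\end{equation}
with $p_0=mv_F$. The last term is the hopping between planes. For a slowly
varying strain $s=\partial u/\partial y$ it replaces $\varepsilon(p_y)$ by
\begin{equation}
\varepsilon(p_y-rp_0s)=\varepsilon-s\tau_{xy}
+\tfrac12p_0^2s^2\frac{\partial^2\varepsilon}{\partial p_y^2}+\dots,
\label{dia}
\end{equation}
so its linear part is precisely the shear coupling of VM.

We make three assumptions.
\begin{enumerate}
\item[(i)] ${\cal H}_0$ conserves $N_{l+}-N_{l-}$ for every $l$. It may
contain the motion within the planes, forward scattering, a Hubbard
interaction without umklapp, the long-range Coulomb interaction, an electric
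field along the chains and a heat bath. Phonons of wave number $2p_F$ are
allowed if they do not disperse along $y$; their quanta are then included in
the conserved difference.
\item[(ii)] The distribution of the random backscattering amplitudes $V_l$
is invariant under an independent change of phase in each plane, as for an
incommensurate wave and impurities placed at random.
\item[(iii)] The state is determined by the Hamiltonian, independently of
history. It may be the Gibbs state or a unique sliding steady state. A
metastable pinned state does not qualify.
\end{enumerate}

Let $U=\exp[ip_0\sum_lu_l(N_{l+}-N_{l-})]$, so that
$U^\dagger\psi_{lr}U=e^{irp_0u_l}\psi_{lr}$. By (i),
\begin{equation}
U^\dagger{\cal H}(u,V)U={\cal H}(0,Ve^{-2ip_0u}).
\end{equation}
The same transformation maps the force $-\partial{\cal H}/\partial u_l$ onto
the force at $u=0$. By (iii), the mean force in the displaced sample equals
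that in an undisplaced sample with rotated $V_l$. By (ii), its disorder
average is independent of $u$.

Now define the static stress response $\Pi$ by requiring the induced density
of $\tau_{xy}$ to be $\Pi s$. The contributions of the linear and quadratic
terms of Eq.~(\ref{dia}) to the average force must cancel. At long
wavelengths, with $\omega\to0$ taken first, this gives
\begin{equation}
\Pi=\frac{p_0^2}{\cal V}\sum_{\rm states}\bar n\,
\frac{\partial^2\varepsilon}{\partial p_y^2}=-(p_0b)^2{\cal T}_y .
\label{sum}
\end{equation}
Here ${\cal V}$ is the volume and $\bar n$ the exact, disorder averaged
occupation. The second form holds for nearest neighbor hopping, with
${\cal T}_y$ the kinetic energy of hopping along $y$ per unit volume. For
the linear coupling used in VM and in Eq.~(\ref{band}), the relaxed modulus
is the bare one minus $\Pi$. It can therefore depend on temperature,
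interaction, disorder and electric field only through this kinetic energy.

Equation (\ref{sum}) provides a test of the mean field results. For this
wave $\lambda=p_0w'$ and $\nu=p_0\eta'$, so Eq.~(\ref{HAK}) gives $A=p_0K$
and
\begin{equation}
C_{\rm pin}-C_{\rm dep}(\omega=0)=p_0^2N_FK,\qquad
C_{\rm dep}(\omega=0)-C_n=-p_0^2N_FL(\eta'').
\label{check}
\end{equation}
According to the Appendix, $N_FL(\eta'')$ is the change of
${\cal V}^{-1}\sum\bar n\,\partial^2\varepsilon/\partial p_y^2$ on ordering.
Thus Eq.~(\ref{main}) satisfies the sum rule for any nesting and any
scattering rates. The first equality shows that the full softening measures
the transverse phase stiffness.

For perfect nesting ${\cal T}_y$ keeps its normal state value
$-2N_Ft_b^2$, and Eq.~(\ref{sum}) requires $\Pi=N_F(mv_Fv_y)^2$. At $T=0$,
Eq.~(27) of VM gives this value multiplied by $1+3\pi\alpha/16$. The excess
is incompatible with the symmetry of their model.

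\section{Conclusions}

Equations (\ref{HAK}) and (\ref{main}) give the pinned and depinned moduli
for any sound wave in a quasi-one dimensional density wave conductor, and
reduce the selection rule to the condition $A\ne0$. The rule of VM is
recovered for perfect nesting and propagation along the axes. It does not
extend to oblique propagation, or to longitudinal sound when the mismatch is
skewed. For perfect nesting the softening never exceeds the hardening, and
for shear the relaxed modulus obeys the exact relation (\ref{sum}). The
narrow angular window (\ref{angle}) and the nonmonotonic temperature
dependence of the longitudinal relaxation strength can be tested
experimentally.

Apart from the sum rule, these results rest on mean field theory and the
Born approximation. We have not calculated the transport coefficients that
set $\tau_q$, nor their dependence on field near threshold. In particular,
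the power law in frequency seen in flexural experiments \cite{Xi2} remains
unexplained by this theory.

\section*{Appendix}

We derive here Eqs.~(\ref{W}), (\ref{B}) and (\ref{perf})--(\ref{f}), using
the standard energy integrated Green's functions \cite{Zit,AV}. With
$\xi=(\varepsilon_+-\varepsilon_-)/2$, the impurity averaged propagator is
\begin{equation}
{\cal G}^{-1}=i\tilde\omega-Z-\xi\sigma_3-\tilde\Delta\sigma_1,\qquad
\int\frac{d\xi}{\pi}\,{\cal G}=-iG-F\sigma_1 .
\end{equation}
For $\omega_n=(2n+1)\pi T>0$ we have $G=(\tilde\omega+iZ)/R$ and
$F=\tilde\Delta/R$, where
$R=[(\tilde\omega+iZ)^2+\tilde\Delta^2]^{1/2}$ and ${\rm Re}\,R>0$. Both
kinds of scattering renormalize the frequency, but only forward scattering
renormalizes the gap:
\begin{equation}
\tilde\omega=\omega_n+\Gamma_1\langle G\rangle,\qquad
\tilde\Delta=\Delta-\Gamma_2\langle F\rangle,\qquad
\frac{\Delta}{g}=2\pi T\sum_{n\ge0}{\rm Re}\,\langle F\rangle .
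\label{scba}
\end{equation}
Here $\Gamma_1=(\Gamma_F+\Gamma_B)/2$ and $\Gamma_2=\Gamma_F/2$, and the
last sum has the usual cutoff.

The grand potential is stationary with respect to $\Delta$ and the
self-energy. Its variation under a change of $\varepsilon_\pm$ is therefore
the variation of the energies weighted by the occupations. We subtract the
normal state, whose potential does not depend on ${\bf Q}$. The remainder
converges absolutely, so the $\xi$ integral may be done first and no anomaly
term arises. The $\sigma_3$ component of the remainder is odd in $\xi$ and
integrates to zero. Hence $W$ depends only on $Z$, and ordering does not
change the expectation value of any function of ${\bf p}$ times $\sigma_3$.
For a change $h$ of $Z$, the unit matrix component gives
$-i\pi N_FT\sum_n\langle h(G-{\rm sgn}\,\omega_n)\rangle$. Since
$G(-\omega_n)=-G(\omega_n)^*$, this equals $N_FL(h)$ with
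\begin{equation}
L(h)=2\pi T\sum_{n\ge0}{\rm Im}\,\langle hG\rangle .
\label{L}
\end{equation}

The second variation of $W$ is the first variation of $L$. Write
$G=\cos\vartheta$ and $F=\sin\vartheta$, so that
$(\tilde\omega+iZ)\sin\vartheta=\tilde\Delta\cos\vartheta$. Let $\vartheta_1$
and $\Delta_1$ be the first order changes caused by $Z\to\eta+h$. Using
Eq.~(\ref{scba}) we obtain
\begin{equation}
R\vartheta_1-\Gamma_1F\langle F\vartheta_1\rangle
+\Gamma_2G\langle G\vartheta_1\rangle=G\Delta_1-iFh .
\label{lad}
\end{equation}
This is the full impurity ladder, and its kernel has rank two. Define
\[
\Lambda=\begin{pmatrix}\Gamma_1&0\\0&-\Gamma_2\end{pmatrix},\qquad
P=\begin{pmatrix}\langle F^2/R\rangle&\langle FG/R\rangle\\
\langle FG/R\rangle&\langle G^2/R\rangle\end{pmatrix},\qquad
{\bf V}_\phi=\begin{pmatrix}\langle F\phi/R\rangle\\
\langle G\phi/R\rangle\end{pmatrix}.
\]
If the right side of Eq.~(\ref{lad}) is a function $\phi_2$, the column
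$(\langle F\vartheta_1\rangle,\langle G\vartheta_1\rangle)^T$ equals
$(1-P\Lambda)^{-1}{\bf V}_{\phi_2}$. For any function $\phi_1$, the average
$\langle\phi_1\vartheta_1\rangle$ is then the symmetric bracket
\begin{equation}
(\phi_1|\phi_2)=\langle\phi_1\phi_2/R\rangle
+{\bf V}_{\phi_1}^T\Lambda(1-P\Lambda)^{-1}{\bf V}_{\phi_2}.
\end{equation}
In terms of it we set
\begin{align}
B_0(h_1,h_2)&=2\pi T\sum_{n\ge0}{\rm Re}\,(Fh_1|Fh_2),\nonumber\\
D(h)&=-2\pi T\sum_{n\ge0}{\rm Im}\,(Fh|G),\nonumber\\
M&=2\pi T\sum_{n\ge0}{\rm Re}\,[\langle F\rangle/\Delta-(G|G)].
\label{BDM}
\end{align}
All three sums converge without a cutoff. The change of $G$ is
$-F\vartheta_1$, so $L(h_1)$ changes by $B_0(h_1,h)+D(h_1)\Delta_1$. The
change of $F$ is $G\vartheta_1$, so the gap equation gives
$M\Delta_1+D(h)=0$. Eliminating $\Delta_1$ yields Eq.~(\ref{B}).

Under $\eta\to-\eta$ the functions $G$, $F$ and $R$ are complex conjugated.
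Then $B_0$ and $M$ are unchanged and $D$ changes sign, so $B$ is invariant,
as used in Section V. For $\Lambda=0$, Eqs.~(\ref{L}) and (\ref{BDM}) reduce
to Eqs.~(\ref{clean}) and (\ref{f}).

For $\eta=0$ the functions $G$, $F$ and $R$ are real and independent of
${\bf p}$, and $L=D=0$. With $u_n=\tilde\omega/\tilde\Delta$ we have
$F=(1+u_n^2)^{-1/2}$ and $R=\Delta/F-\Gamma_2>0$. The operator on the left
of Eq.~(\ref{lad}) multiplies functions of zero average by $R$, and
constants by
\[
R-\Gamma_1F^2+\Gamma_2G^2=\Delta/F-(\Gamma_1+\Gamma_2)F^2 .
\]
Dividing $F^2$ by these two eigenvalues and summing over frequencies gives
$f_t$ and $f_s$, respectively. This establishes Eqs.~(\ref{perf}) and
(\ref{fsft}).

\end{document}
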